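\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{df*}{Definition}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Tsc}{T^{\mathrm{sc}}}
\newcommand{\Zsc}{Z^{\mathrm{sc}}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Hnr}{H_{\mathrm{nr}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
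\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{\textbf{Weak approximation for reductive groups\\
over $p$-adic function fields: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian computed the defect of weak approximation for a reductive group over a
$p$-adic function field, when the simply connected cover has weak approximation
and a quasi-trivial maximal torus. We give a short proof of this theorem, and of
the duality for short complexes of tori that enters its statement. The only
arithmetic inputs are the classical dualities for finite modules and
Lichtenbaum's theorem on the Brauer group of a curve.
\end{abstract}

\section*{Introduction}
The purpose of this note is to simplify the proof of the main theorem of
Tian's paper \cite{Tia21}. Let $K$ be the function field of a smooth projective
geometrically integral curve $X$ over a $p$-adic field, and let $K_v$ be its
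completion at a closed point $v\in X^{(1)}$. For a $K$-torus $T$ with dual torus
$T'$, Harari and Szamuely \cite{HSz16} proved that the Tate--Shafarevich groups
$\Sha^1(T)$ and $\Sha^2(T')$ are dual. With Scheiderer \cite{HSSz15}, they
determined the closure of $T(K)$ in $\prod_vT(K_v)$. Tian extended both results.
The first extension concerns \emph{short complexes} of tori, that is, complexes
placed in degrees $-1$ and $0$.

\begin{thm*}[{\cite[Theorem 1.18]{Tia21}}]
For every short complex of $K$-tori $C=[T_1\to T_2]$, with dual
$C'=[T_2'\to T_1']$, the groups $\Sha^1(C)$ and $\Sha^1(C')$ are finite and in
perfect duality, functorially in $C$.
\end{thm*}

Let now $G$ be a connected reductive $K$-group, and let $\rho:\Gsc\to G$ come
from the simply connected cover of its derived group. Choose a maximal torus
$T\subset G$, and put $\Tsc=\rho^{-1}(T)$ and $C=[\Tsc\to T]$.

\begin{df*}
Condition $(*)$ on $\Gsc$ asks that $\Gsc(K)$ be dense in $\prod_v\Gsc(K_v)$ and
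that some maximal torus of $\Gsc$ be quasi-trivial.
\end{df*}

The main theorem is the following.

\begin{thm*}[{\cite[Theorem 2.4]{Tia21}}]
Under condition $(*)$, the closure $\ol{G(K)}$ of $G(K)$ for the product topology
fits into an exact sequence
\[
1\to\ol{G(K)}\to\prod_{v\in X^{(1)}}G(K_v)\to\Sha^1_\omega(C')^D\to\Sha^1(C)\to1.
\]
The same holds for the product over a finite set $S$ of places, with $\Sha^1_S$
in place of $\Sha^1_\omega$.
\end{thm*}

The proof in \cite{Tia21} first rebuilds duality theory for complexes. This takes
the motivic complex $\mathbb{Z}(2)$, an Artin--Verdier theorem with $\ell$-adic
completions and divisible kernels, the structure of $\Br X$, and an injectivity
theorem of Grothendieck--Serre type. It then treats $G$ by Sansuc's method
\cite{San81}, using Ono's lemma, special coverings, Borovoi's non-abelian
hypercohomology \cite{Bor98} and the Poitou--Tate theory of \cite{HSSz15}.
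We use none of these tools. Our argument has three steps.
\begin{itemize}
\item For a finite module, a counting argument shows that $\Sha^2_S$ can be
computed on one open subset of $X$. Both duality and approximation are then read
off from the localization sequence of that subset.
\item If a torus splits in degree $d$, its $d$-th power map factors through a
quasi-trivial torus. This lets Kummer theory carry the first step over to tori.
\item Both theorems reduce to a single torus. By a push-out, every short complex
becomes $[P\to T]$ with $P$ quasi-trivial, and $P$ contributes nothing to the
Tate--Shafarevich groups. Likewise $G=(\Gsc\rtimes T)/\Tsc$, and a quasi-trivial
$\Tsc$ contributes nothing to the defect of weak approximation.
\end{itemize}
We do not assume the theorems on tori. A reader who grants them needs only the
third step. The last theorem of \cite{Tia21} is a consequence of the main one,
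and we deduce it for completeness.

\begin{thm*}[{\cite[Theorem 3.1]{Tia21}}]
Under condition $(*)$, there is a homomorphism
$u:\Sha^1_\omega(C')\to\Hnr^3(K(G),\QZ(2))$ such that the families of local points
orthogonal to $\Img u$ lie in $\ol{G(K)}$. For some $n$, all of $\Img u$ comes
from $H^3(G^c,\mu_n^{\otimes2})$, where $G^c$ is a smooth compactification of $G$.
\end{thm*}

\textbf{Earlier work}.
What this note offers is a proof, not new statements. The results on finite
modules and tori reproved below are due to Harari, Scheiderer and Szamuely
\cite{HSz16,HSSz15}, and so is the plan of combining Artin--Verdier duality with
Kummer theory. Lemma~\ref{count} is a variant of the stabilization argument of
\cite[Proposition 3.6]{HSz16}. We apply it to kernels in $H^2(U,F)$ rather than to
images in the cohomology of $K$, which makes restricted products unnecessary.
Embedding a torus in a quasi-trivial one is a standard device, see \cite{CTS87}.
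The presentation of $G$ by $\Gsc\rtimes T$ is also known. Kaletha
\cite[Lemma 2.3.2]{Kal22} uses it for quasi-split groups, together with its
surjectivity on rational points. The closest precedent for our treatment of $G$
is a remark of Colliot-Th\'el\`ene \cite[Remark 3.2]{Tia21}: by the big cell, a
quasi-split group is stably birational to a maximal torus. That argument needs a
Borel subgroup over $K$, which is not assumed in $(*)$.

\section*{Notation and conventions}
Cohomology is \'etale or Galois cohomology. Open subsets of $X$ are non-empty, and
\emph{places} are closed points of $X$. The letter $E$ denotes any field
containing $K$. For a torsion abelian group $A$, we write $A^D$ for the profinite
group $\Hom(A,\QZ)$.

\textbf{Sets of places}.
Let $S$ be a set of places, finite or not. For a linear $K$-group $H$, we give
$H(K_S)=\prod_{v\in S}H(K_v)$ the product topology and write $\ol{H(K)}_S$ for the
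closure of $H(K)$. For a Galois module or a complex $M$, let $\Sha^i_S(M)$ be the
group of classes $a\in\HH^i(K,M)$ such that $\{v: a_v\ne0\}$ is a finite subset of
$S$. Here $a_v$ is the image of $a$ in $\HH^i(K_v,M)$. Taking $S=\varnothing$ gives
$\Sha^i(M)$, and taking $S=X^{(1)}$ gives $\Sha^i_\omega(M)$.

\textbf{Tori}.
A torus $T$ has character module $\hat T$, cocharacter module $\check T$ and
$n$-torsion subgroup ${}_nT$. Its dual $T'$ has character module $\check T$, and
dualizing preserves short exact sequences of tori. A torus $P$ is
\emph{quasi-trivial} if it is a product of Weil restrictions of $\Gm$. Then $P'$ is
quasi-trivial, and $H^1(E,P)=0$ by Hilbert's Theorem 90. Moreover $P(K)$ is dense
in $P(K_S)$, because $P$ is open in an affine space.

\textbf{Classical results}.
Let $F$ be a finite Galois module over $K$ and put $F'=\Hom(F,\QZ(2))$. Let
$V\subset U$ be open subsets of $X$ to which $F$ extends as a locally constant
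sheaf. We use the following four facts.
\begin{enumerate}[label={\upshape(\Alph*)}]
\item \emph{Local duality} \cite[I.2.17]{Mil06}. The cup product
$H^1(K_v,F)\times H^2(K_v,F')\to H^3(K_v,\QZ(2))=\QZ$ is a perfect pairing of
finite groups.

\item \emph{Artin--Verdier duality}. The cup product
$H^2_c(U,F)\times H^2(U,F')\to H^4_c(U,\QZ(2))=\QZ$ is a perfect pairing of finite
groups. This is Poincar\'e duality combined with Tate's duality for the $p$-adic
field, see \cite[proof of Theorem 1.3]{HSz16}. It has the usual compatibilities.
The map $H^2_c(V,F)\to H^2_c(U,F)$ is transpose to restriction. In the exact
localization sequence
\[
H^1(U,F)\to\bigoplus_{v\notin U}H^1(K_v,F)\to H^2_c(U,F)\to H^2(U,F)
\to\bigoplus_{v\notin U}H^2(K_v,F),
\]
the second arrow is, up to sign, transpose to
$H^2(U,F')\to\bigoplus_{v\notin U}H^2(K_v,F')$. Compare
\cite[proof of Proposition 2.1]{HSSz15}.

\item \emph{Purity}. The Gysin sequence
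$H^2(U,F)\to H^2(V,F)\to\bigoplus_{v\in U\setminus V}H^1(\kappa(v),F(-1))$ is exact,
and the residue at $v$ factors through $H^2(K_v,F)$. So a class on $V$ which
vanishes over $K_v$ for all $v\in U\setminus V$ extends to $U$.

\item \emph{Lichtenbaum's theorem} \cite{Lic69}. A class in $\Br X$ which is zero at
every closed point is zero. A class in $\Br K$ which vanishes over every $K_v$ is
unramified and zero at every closed point. Hence $\Sha^2(\Gm)=0$.
\end{enumerate}

\section{Dualities: from finite modules to short complexes}

\subsection{Duality for finite modules}
Let $F$ be a finite Galois module and $S$ a finite set of places. We consider open
subsets $U$ which avoid $S$ and to which $F$ extends, and we put
\[
N_S(U,F)=\Ker\Big(H^2(U,F)\to\bigoplus_{v\notin U\cup S}H^2(K_v,F)\Big).
\]

\begin{lem}\label{count}
There is an open subset $U_0$ such that, for all $U\subset U_0$, restriction to the
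generic point gives an isomorphism $N_S(U,F)\simeq\Sha^2_S(F)$. In particular
$\Sha^2_S(F)$ is finite.
\end{lem}
\begin{proof}
Write $N(U)$ for the finite group $N_S(U,F)$. For $V\subset U$, let
$r:H^2(U,F)\to H^2(V,F)$ be the restriction. By (C), a class in $N(V)$ extends to
$U$, and any extension lies in $N(U)$. Thus
\[
N(V)\subset r(N(U)),\qquad\text{and so}\qquad |N(V)|\le|N(U)|.
\]
Choose $U_0$ with $|N(U_0)|$ minimal. For $V\subset U\subset U_0$ the two orders are
equal, so $r$ maps $N(U)$ bijectively onto $N(V)$. Since
$H^2(K,F)=\varinjlim H^2(V,F)$, the group $N(U)$ injects into $H^2(K,F)$. Its image
lies in $\Sha^2_S(F)$, because each place lies outside some $V$. Conversely, a
class in $\Sha^2_S(F)$ extends to some $V\subset U$, and there it lies in
$N(V)=r(N(U))$.
\end{proof}

\begin{prop}\label{finite}
Let $F$ be a finite Galois module and $S$ a finite set of places.
\begin{enumerate}
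\item The sum of the local pairings gives an exact sequence
$H^1(K,F)\to\prod_{v\in S}H^1(K_v,F)\to\Sha^2_S(F')^D$.
\item The finite groups $\Sha^2(F)$ and $\Sha^2(F')$ are in perfect duality,
functorially in $F$.
\end{enumerate}
\end{prop}
\begin{proof}
By (B) we have an exact sequence
\[
H^1(U,F)\to\bigoplus_{v\notin U}H^1(K_v,F)\to H^2(U,F')^D\to N_\varnothing(U,F)\to0.
\]
Divide the second term by $\bigoplus_{v\notin U\cup S}H^1(K_v,F)$, and the third by
the image of this subgroup. The sequence stays exact, and by (A) its third term
becomes $N_S(U,F')^D$. For all small enough $U$, Lemma~\ref{count} turns it into
\[
H^1(U,F)\to\prod_{v\in S}H^1(K_v,F)\to\Sha^2_S(F')^D\to\Sha^2(F)\to0.
\]
This gives (1), since each class in $H^1(K,F)$ extends to such a $U$.

For $S=\varnothing$ it gives the duality in (2). Explicitly, the pairing of $a$ and
$b$ is $\tilde a\cup\tilde b$, where $\tilde a\in H^2_c(U,F)$ and
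$\tilde b\in N_\varnothing(U,F')$ have generic fibres $a$ and $b$. Shrinking $U$ to
$V$ does not change it, because we may take $\tilde a$ to come from $H^2_c(V,F)$.
So two modules can be treated on the same $U$, and functoriality follows from that
of the cup product.
\end{proof}

\subsection{Local and global dualities for tori}
Let $T$ be a $K$-torus split by an extension $L|K$ of degree $d$. Then $L$ splits
$T'$ too, so all that follows applies to $T'$ with the same $d$.

\begin{lem}\label{norm}
Let $S$ be any set of places.
\begin{enumerate}
\item If $P$ is a quasi-trivial torus, then $\Sha^2_\omega(P)=0$.
\item The integer $d$ kills $H^1(E,T)$ and $\Sha^2_\omega(T)$, and every $d$-th power
in $T(K_S)$ lies in $\ol{T(K)}_S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Finite extensions of $K$ are again $p$-adic function fields, so by Shapiro's
lemma we may take $P=\Gm$. As $H^2(E,\mu_n)={}_n\Br E$, a class
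$b\in\Sha^2_\omega(\Gm)$ lies in $\Sha^2_\Sigma(\mu_n)$ for some $n$ and some finite
$\Sigma$. Now $\mu_n'=\mu_n$, and $K^\times/n\to\prod_{v\in\Sigma}K_v^\times/n$ is
onto. By Proposition~\ref{finite}(1), $b$ is orthogonal to all of
$\prod_{v\in\Sigma}H^1(K_v,\mu_n)$. Hence $b_v=0$ for all $v$ by (A), and $b=0$ by (D).

(2) The $d$-th power map is the composite $T\to R_{L|K}(T_L)\to T$ of the inclusion
and the norm. The middle torus is quasi-trivial, so it has trivial $H^1$, trivial
$\Sha^2_\omega$ and dense $K$-points.
\end{proof}

From now on $n$ runs through the multiples of $d$. Consider the Kummer sequences
\[
0\to H^{i}(E,T)/n\xrightarrow{\ \delta_n\ }H^{i+1}(E,{}_nT)
\xrightarrow{\ \iota_n\ }{}_nH^{i+1}(E,T)\to0.
\]
The $m$-th power map $q:{}_{nm}T\to{}_nT$ induces the projection on the left term and
multiplication by $m$ on the right term. The inclusion $j:{}_nT\to{}_{nm}T$ induces
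multiplication by $m$ on the left term and the inclusion on the right term. Take
$m=d$. Since $d$ kills $H^1(E,T)$, we get
\begin{align}
\Img\big(q:H^1(E,{}_{nd}T)\to H^1(E,{}_nT)\big)&=\delta_n(T(E)),\label{K1}\\
\Ker\big(j:H^2(E,{}_nT)\to H^2(E,{}_{nd}T)\big)&=\Ker\iota_n.\label{K2}
\end{align}
Finally, ${}_nT=\check T\otimes\mu_n$ and ${}_nT'=\hat T\otimes\mu_n$, so
$({}_nT)'={}_nT'$. The map $q$ for either of the tori $T$, $T'$ is transpose to the
map $j$ for the other.

\begin{prop}\label{local}
The formula $\langle t,\iota_nb\rangle_v=\delta_nt\cup b$, for
$b\in H^2(K_v,{}_nT')$, defines a pairing
\[
T(K_v)\times H^2(K_v,T')\to\QZ.
\]
It is functorial in $T$ and its right kernel is trivial.
\end{prop}
\begin{proof}
Every class in the torsion group $H^2(K_v,T')$ has the form $\iota_nb$. The formula
is compatible with enlarging $n$, since
$\delta_{nm}t\cup jb=q\delta_{nm}t\cup b=\delta_nt\cup b$. By \eqref{K1}, $b$ is
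orthogonal to $\delta_n(T(K_v))$ if and only if $jb$ is orthogonal to
$H^1(K_v,{}_{nd}T)$. By (A) and \eqref{K2}, this happens if and only if
$\iota_nb=0$. So the pairing is well defined and has trivial right kernel.
Functoriality is that of $\delta_n$ and of the cup product.
\end{proof}

\begin{prop}\label{global}
Let $S$ be any set of places.
\begin{enumerate}
\item The maps $\iota_n$ induce an isomorphism
$\varinjlim_n\Sha^2_S({}_nT')\simeq\Sha^2_S(T')$.
\item The groups $\Sha^1(T)$ and $\Sha^2(T')$ are finite and in perfect duality,
functorially in $T$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Injectivity is \eqref{K2} over $K$. Write a class of $\Sha^2_S(T')$ as
$\iota_nb$. By \eqref{K2} over each $K_v$, its lift $jb$ lies in
$\Sha^2_S({}_{nd}T')$. This proves surjectivity.

(2) The map $\delta_n$ is injective on $H^1(E,T)$ for every $E$. In particular
$\Sha^1(T)$ embeds in the finite group $\Sha^2({}_dT)$. Let $(a_n)$ belong to
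$\varprojlim_n\Sha^2({}_nT)$, the limit being taken along $q$. Then
$\iota_na_n=d\,\iota_{nd}a_{nd}=0$ by Lemma~\ref{norm}(2), so $a_n=\delta_na$ with
$a\in H^1(K,T)$. By the injectivity of $\delta_n$, the class $a$ is independent of
$n$ and locally trivial. With Proposition~\ref{finite}(2) and part (1), we obtain
functorial isomorphisms
\[
\Sha^1(T)\simeq\varprojlim_n\Sha^2({}_nT)\simeq\varprojlim_n\Sha^2({}_nT')^D
\simeq\Sha^2(T')^D.\qedhere
\]
\end{proof}

\subsection{Global duality for short complexes}
\begin{lem}\label{drop}
Let $C=[P\to T]$ with $P$ quasi-trivial, and let $S$ be any set of places. The
natural maps $\Sha^1(T)\to\Sha^1(C)$ and $\Sha^1_S(C')\to\Sha^2_S(T')$ are
isomorphisms.
\end{lem}
\begin{proof}
Since $H^1(E,P)=H^1(E,P')=0$, we have exact sequences
\[
0\to H^1(E,T)\to\HH^1(E,C)\to H^2(E,P),\qquad
0\to\HH^1(E,C')\to H^2(E,T')\to H^2(E,P').
\]
They hold for $K$ and for each $K_v$, so they induce exact sequences of the same
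shape on the groups $\Sha_S$. The last terms of these vanish by
Lemma~\ref{norm}(1).
\end{proof}

Call a morphism of short complexes of tori \emph{elementary} if it is injective in
each degree and the quotient complex is an isomorphism of tori. Dualizing is exact,
so an elementary morphism and its dual are both quasi-isomorphisms.

\begin{thm}\label{duality}
For every short complex $C$ of $K$-tori, the groups $\Sha^1(C)$ and $\Sha^1(C')$ are
finite and in perfect duality, functorially in $C$.
\end{thm}
\begin{proof}
Write $C=[T_1\xrightarrow{f}T_2]$ and let $L|K$ be a finite extension splitting
$T_1$. Embed $T_1$ in the quasi-trivial torus $P=R_{L|K}(T_{1,L})$ and form the
push-out
\[
T=(P\times T_2)/\{(x^{-1},f(x)):x\in T_1\}.
\]
Then $T_2$ embeds in $T$ and $T/T_2=P/T_1$, so $C\to[P\to T]$ is elementary.
Lemma~\ref{drop} gives $\Sha^1(C)\simeq\Sha^1(T)$ and $\Sha^1(C')\simeq\Sha^2(T')$,
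and Proposition~\ref{global}(2) gives the duality. The push-out is functorial in
$C$ and for inclusions of fields $L$. Hence the pairing is independent of $L$ and
functorial in $C$.
\end{proof}

\section{Obstruction to weak approximation via a maximal torus}\label{secWA}
Let $G$ be a connected reductive $K$-group such that $\Gsc$ satisfies $(*)$.

The cohomology of $C=[\Tsc\to T]$ and of $C'$ does not depend on the maximal torus
$T$ (compare \cite[\S2.4]{Bor98}). Indeed, let $T_1$, $T_2$ be maximal tori, and let
$Z$, $\Zsc$ be the centres of $G$, $\Gsc$. We have $\Tsc_i/\Zsc=T_i/Z$. So both
complexes $[\Tsc_i\to T_i]$ map by elementary morphisms to
$[(\Tsc_1\times\Tsc_2)/\Zsc\to(T_1\times T_2)/Z]$, where the centres are embedded
antidiagonally. We may therefore fix a quasi-trivial maximal torus $P\subset\Gsc$ and
take $T=\rho(P)Z^\circ$. Then $\Tsc=P$ and $C=[P\to T]$.

The torus $T$ acts on $\Gsc$ by conjugation, through the adjoint group. Put
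$\Gt=\Gsc\rtimes T$. Since $G=\rho(\Gsc)T$ and $\rho^{-1}(T)=P$, there is an exact
sequence of algebraic groups
\begin{equation}\label{cover}
1\to P\xrightarrow{\ x\mapsto(x^{-1},\rho(x))\ }\Gt\xrightarrow{\ \pi\ }G\to1,
\qquad\pi(h,t)=\rho(h)t.
\end{equation}
As $H^1(E,P)=0$, the map $\pi$ is onto on $E$-points. So the projection $\Gt\to T$
induces a homomorphism
\[
\mathrm{ab}:G(E)=\Gt(E)/P(E)\to T(E)/\rho(P(E))=\HH^0(E,C).
\]

Let $S$ be any set of places. Identify $\Sha^1_S(C')$ with $\Sha^2_S(T')$ and
$\Sha^1(C)$ with $\Sha^1(T)$ by Lemma~\ref{drop}. Define
\[
\theta_T:T(K_S)\to\Sha^2_S(T')^D,\qquad
\theta_T(t)(b)=\sum_{v\in S}\langle t_v,b_v\rangle_v.
\]
This map kills $\rho(P(K_S))$, by functoriality and because $\Sha^2_S(P')=0$.
Composing with $\mathrm{ab}$, we get a homomorphism
\begin{equation}\label{theta}
\theta_G:G(K_S)\to\Sha^1_S(C')^D,\qquad\theta_G(\pi(h,t))=\theta_T(t).
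\end{equation}

\begin{thm}\label{main}
Let $G$ be a connected reductive $K$-group such that $\Gsc$ satisfies $(*)$. For
every set $S$ of places, the sequence
\[
1\to\ol{G(K)}_S\to\prod_{v\in S}G(K_v)\xrightarrow{\ \theta_G\ }\Sha^1_S(C')^D
\to\Sha^1(C)\to1
\]
is exact. The map to $\Sha^1(C)$ is restriction to $\Sha^1(C')$ followed by the
duality of Theorem~\ref{duality}.
\end{thm}

\begin{rmk}
Finite $S$ and $S=X^{(1)}$ give the two parts of \cite[Theorem 2.4]{Tia21}. Up to
sign, $\theta_G$ is the map used there. Indeed, $\mathrm{ab}$ is Borovoi's
abelianization map \cite[\S3]{Bor98}, since the two homomorphisms agree on
$\rho(\Gsc(E))$ and on $T(E)$. Also, the local pairing defined with $\mathbb{Z}(2)$
satisfies the formula of Proposition~\ref{local}, see
\cite[proof of Proposition 2.2]{HSz16}. This comparison is not used below.
\end{rmk}

We first treat tori, and then pass to $G$ by means of \eqref{cover}.

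\begin{lem}\label{torus}
For every $K$-torus $T$ and every set $S$ of places, the sequence
\[
1\to\ol{T(K)}_S\to T(K_S)\xrightarrow{\ \theta_T\ }\Sha^2_S(T')^D\to\Sha^1(T)\to1
\]
is exact.
\end{lem}
\begin{proof}
Let $d$ be the degree of a splitting field of $T$.

\emph{The image of $\theta_T$.} The subgroup of $d$-th powers in $T(K_v)$ is open,
since the $d$-th power map is \'etale. It has finite index, since $T(K_v)/d$ embeds
in $H^1(K_v,{}_dT)$. As $d$ kills $\Sha^2_S(T')$, the map $\theta_T$ factors
continuously through the compact group $\prod_{v\in S}T(K_v)/d$. So $\theta_T$ is
continuous and has closed image. By Proposition~\ref{local}, the annihilator of this
image in $\Sha^2_S(T')$ is $\Sha^2(T')$. By Pontryagin duality the cokernel of
$\theta_T$ is $\Sha^2(T')^D$, which is $\Sha^1(T)$ by Proposition~\ref{global}(2).

\emph{The kernel of $\theta_T$.} Each of the conditions $\theta_T(t)=0$ and
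$t\in\ol{T(K)}_S$ holds if and only if it holds for every finite subset of $S$. So
we may assume that $S$ is finite. Propositions~\ref{global}(1) and~\ref{finite}(1)
show that $\theta_T$ kills $T(K)$, hence also its closure.

Conversely, suppose that $\theta_T(t)=0$. Then $\delta_{d^2}t$ is orthogonal to
$\Sha^2_S({}_{d^2}T')$. By Proposition~\ref{finite}(1), it comes from a class
$c\in H^1(K,{}_{d^2}T)$. By \eqref{K1} we have $qc=\delta_dt_0$ for some
$t_0\in T(K)$. Localizing gives $\delta_dt=\delta_dt_0$, so $tt_0^{-1}$ is a $d$-th
power in $T(K_S)$. By Lemma~\ref{norm}(2), $t$ lies in $\ol{T(K)}_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The morphism $\pi$ is smooth, so it is open on $K_v$-points by the implicit function
theorem. A product of open surjections is open, so $\pi:\Gt(K_S)\to G(K_S)$ is a
continuous open surjection. Taking preimages under such a map commutes with taking
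closures.

The preimage of $G(K)$ is $\Gt(K)P(K_S)$, because $\pi$ is onto on $K$-points. This
group has the same closure as $\Gt(K)$, because $P(K)$ is dense in $P(K_S)$. As a
variety $\Gt$ is $\Gsc\times T$, and $\Gsc$ has weak approximation. Therefore
\[
\pi^{-1}\big(\ol{G(K)}_S\big)=\ol{\Gt(K)}_S=\Gsc(K_S)\times\ol{T(K)}_S
=\pi^{-1}(\Ker\theta_G),
\]
where the last equality holds by \eqref{theta} and Lemma~\ref{torus}. Since $\pi$ is
onto, $\Ker\theta_G=\ol{G(K)}_S$. By \eqref{theta} again, $\theta_G$ and $\theta_T$
have the same image. So Lemma~\ref{torus} gives exactness at the remaining terms.
\end{proof}

\section{The reciprocity obstruction}
Keep the notation of Section~\ref{secWA}, with $S=X^{(1)}$, and let $G^c$ be a smooth
compactification of $G$. A class $\alpha\in H^3(G^c,\mu_n^{\otimes2})$ gives a class
in $\Hnr^3(K(G),\QZ(2))$. Its reciprocity pairing with a family $(g_v)$ is the sum of
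the values $\alpha(g_v)\in H^3(K_v,\QZ(2))=\QZ$, see \cite[\S4]{HSSz15}.

The argument below is that of \cite[Theorem 4.2]{HSSz15} and
\cite[Theorem 3.1]{Tia21}, written with finite coefficients. A torus $R$ is
\emph{flasque} if $H^1(L,\check R)=0$ for all finite extensions $L|K$. We need two
facts from \cite[(1.3.3) and Theorem 2.2(i)]{CTS87}. First, there is an exact sequence
$1\to R\to Q\to T\to1$ with $R$ flasque and $Q$ quasi-trivial. Second, the restriction
$H^1(G^c,R)\to H^1(G,R)$ is onto. We write $\partial$ for the coboundary maps of this
sequence, of its dual, and of their $n$-torsion sequences.

\begin{thm}
Under condition $(*)$, there is a homomorphism
$u:\Sha^1_\omega(C')\to\Hnr^3(K(G),\QZ(2))$ such that $\ol{G(K)}$ is the set of
families orthogonal to $\Img u$. For some $n$, all of $\Img u$ comes from
$H^3(G^c,\mu_n^{\otimes2})$.
\end{thm}
\begin{proof}
By Shapiro's lemma $H^1(K,\hat P\otimes\check R)=0$, so $\rho:P\to T$ lifts to a
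homomorphism $\lambda:P\to Q$. By \eqref{cover}, the quotient of $\Gsc\rtimes Q$ by
the central subgroup $\{(x^{-1},\lambda(x)):x\in P\}$ is an $R$-torsor over $G$. Its
fibre over $\rho(h)t$ is isomorphic to the fibre of $Q\to T$ over $t$. Extend its class
to $\xi\in H^1(G^c,R)$. Then $\xi(\rho(h)t)=\partial t$ for $h\in\Gsc(E)$ and
$t\in T(E)$.

As in Lemma~\ref{drop}, the exact sequences $0\to H^1(E,R')\to H^2(E,T')\to H^2(E,Q')$
show that $\partial$ identifies $\Sha^1_\omega(R')$ with
$\Sha^2_\omega(T')=\Sha^1_\omega(C')$. Let $n=d$ be the degree of a field splitting
$Q$, and hence $R$ and $T$. Write $a\in\Sha^1_\omega(R')$ as $\iota_na_n$ with
$a_n\in H^1(K,{}_nR')$. Define $u(a)$ to be the unramified class given by
\[
\delta_n\xi\cup a_n\in H^3(G^c,\mu_n^{\otimes2}).
\]
Another choice of $a_n$ differs by $\delta_nr=q\delta_{n^2}r$ with $r\in R'(K)$. In
$H^3(K(G),\QZ(2))$ we have
$\delta_n\xi\cup q\delta_{n^2}r=j\delta_n\xi\cup\delta_{n^2}r=0$ by \eqref{K2}. So $u$
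is a well-defined homomorphism.

Let $g_v=\rho(h_v)t_v$. The maps $\delta_n$ and $\partial$ anticommute, and the
coboundary maps of the two dual $n$-torsion sequences are adjoint up to sign. Hence
\[
u(a)(g_v)=\delta_n\partial t_v\cup a_n=-\partial\delta_nt_v\cup a_n
=\pm\,\delta_nt_v\cup\partial a_n=\pm\langle t_v,(\partial a)_v\rangle_v,
\]
with a sign independent of $v$. The sum over $v$ is
$\pm\theta_G((g_v))(\partial a)$, and Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
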